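\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\RN}{{\bbR^{\bbN}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[On closed images of remainders of the Hilbert space]{On closed images of remainders of the Hilbert space: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Pol and R.~Pol proved that if a closed image of a remainder of $l_2$ has more than one point, then no countable ordinal bounds the transfinite dimension ind of its compact subsets. Their argument relies on descriptive set theory. We build the required compact sets directly, by a short transfinite induction starting from the Poincar\'e--Miranda theorem. The same induction gives their theorem on $\sigma$-compact spaces all of whose non-trivial closed images have large dimension, and answers one of their questions about perfect maps.
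\end{abstract}

\maketitle

\section{Introduction}

All spaces in this note are separable and metrizable, and all maps are continuous. By a remainder of the Hilbert space $l_2$ we mean the complement of a dense topological copy of $l_2$ in a compact space.

A familiar example is the space $K_\omega$ of finitely supported points of the Hilbert cube. It was known, cf.\ \cite{PP}, Section 1, that a closed image of $K_\omega$ with at least two points cannot have transfinite dimension. E.~Pol and R.~Pol \cite{PP} obtained the following stronger result.

\begin{thm}
Let $f:K\to L$ be a closed map of a remainder $K$ of $l_2$ onto a space with at least two points. Then either some compact subset of $L$ has no transfinite dimension $\ind$, or for every countable ordinal $\gamma$ some compact subset of $L$ has transfinite dimension $\ind$ greater than $\gamma$.
\end{thm}

The proof in \cite{PP} begins by identifying $l_2$ with $\RN$ and noticing that $f$ is perfect. It then combines four results: Va\u{\i}n\v{s}te\u{\i}n's theorem on extending perfect maps, the analyticity of the family of compacta with $\ind\le\gamma$, a theorem from \cite{PP2} on analytic sets in Effros Borel spaces, and the fact that perfect images of $l_2$ have no transfinite dimension.

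We begin in the same way, but use none of these four results. Our proof rests on two features of $\RN$: a compact set pushed to infinity along one axis accumulates only in the remainder, and changing distant coordinates hardly moves a compact set. They allow one to imitate, inside $K$, the construction of Smirnov's compacta \cite{S}. This gives compact sets in $L$ with large dimension Ind, and a classical inequality, reproved in 2.1, shows that their dimension ind is large as well.

Bounding Ind from below by means of partitions between opposite faces of cubes is a standard method, cf.\ \cite{S}, \cite{H}, \cite{B}. Pulling partitions back through a perfect map which keeps the given pairs of sets apart is not new either: it is done, for finite dimensions, in \cite{PP}, 5.4. What we add is an inductive statement, Proposition 3.1, which carries this reasoning through all countable ordinals in an arbitrary remainder.

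The induction also yields the second theorem of \cite{PP}.

\begin{thm}
Let $2\le\alpha<\omega_1$. There is a $\sigma$-compact space $T$ having transfinite dimension $\ind$, with $\ind T=\alpha$ if $\alpha$ is finite, such that for every non-constant closed map $f$ on $T$, some compact subset of $f(T)$ either has no transfinite dimension or has $\ind\ge\alpha$.
\end{thm}

Sections 2 and 3 contain the whole proof of Theorem 1.1. Theorem 1.2 is proved in Section 4, and a question from \cite{PP} is answered in Comment 5.1.

\section{Some background}

\subsection{The transfinite dimensions ind and Ind.}
A partition in $Y$ between disjoint closed sets $A$ and $B$ is a set $v^{-1}(0)$, where the map $v:Y\to\bbR$ equals $-1$ on $A$ and $1$ on $B$. The empty space has $\Ind=-1$, and for an ordinal $\alpha$ one writes $\Ind Y\le\alpha$ if between any two disjoint closed sets $A,B\subset Y$ there is a partition $P$ with $\Ind P<\alpha$. Taking only singletons for $A$, one defines ind, cf.\ \cite{E2}, Ch.~7. A dimension which is not defined is regarded as greater than every ordinal. Neither dimension increases on passing to a closed subspace.

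We shall use Levshenko's inequality \cite{L}:
\begin{equation}\label{lev}
\text{if $Y$ is compact and $\ind Y\le\gamma$, then $\Ind Y\le\omega\cdot\gamma$.}
\end{equation}

For completeness, here is a proof. We check, by induction on the lexicographically ordered pairs $(\gamma,k)$, $k<\omega$, that $\Ind Y<\omega\cdot\gamma+k$ whenever a compact space $Y$ is a finite union of closed sets with $\ind\le\gamma$, at most $k$ of which have $\ind=\gamma$. For $k=1$ this gives \eqref{lev}. We may assume that $Y\ne\emptyset$. If $k=0$, the inductive hypothesis applies with some pair $(\beta,l)$, $\beta<\gamma$. If $k>0$, let $Y_1$ be a summand of the largest dimension, and let $A,B\subset Y$ be disjoint and closed. Cover $A\cap Y_1$ by finitely many open subsets of $Y_1$ whose closures miss $B$ and whose boundaries in $Y_1$ have $\ind<\gamma$. The boundary of their union is a partition in $Y_1$ between $A\cap Y_1$ and $B\cap Y_1$, so it contains $P\cap Y_1$ for some partition $P$ in $Y$ between $A$ and $B$, cf.\ \cite{E2}, Lemma 1.2.9. The hypothesis for $(\gamma,k-1)$ applies to $P$, and hence $\Ind Y\le\omega\cdot\gamma+(k-1)$.

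\subsection{Reduction to perfect maps.}
Since $l_2$ is homeomorphic to $\RN$, cf.\ \cite{A}, every remainder of $l_2$ has the form $K=Z\setminus\RN$, where $Z$ is compact and $\RN$ is dense in $Z$. A non-constant closed map on $K$ is perfect, i.e., it has compact fibers. This is known, and the proof below is a variant of the one in \cite{PP}, 2.3. First,
\begin{equation}\label{conn}
\text{if $P\subset\RN$ is $\sigma$-compact, then $\RN\setminus P$ is connected and dense.}
\end{equation}
Indeed, write $P$ as an increasing union of compact sets $P_n$ and pick $c_n$ outside the projection of $P_n$ onto the $n$th axis. The points $x$ with $x_n=c_n$ for all but finitely many $n$ form a dense convex set missing $P$.

In particular, compact sets in $\RN$ have empty interior, so $K$ is dense in $Z$. Let $H\neq K$ be a fiber of a closed map on $K$. Then $Z=\overline H\cup\overline{K\setminus H}$; put $P=\overline H\cap\overline{K\setminus H}$. Fibers of closed maps have compact boundaries (Va\u{\i}n\v{s}te\u{\i}n's lemma, \cite{E1}, 4.4.16), so $P\cap K$ is compact and $P\cap\RN$ is $\sigma$-compact. By \eqref{conn}, the set $\RN\setminus P$ lies in one of the sets $\overline H$, $\overline{K\setminus H}$, and that set equals $Z$. As $\overline H\cap K=H\ne K$, we get $\overline{K\setminus H}=Z$. Thus $H=P\cap K$ is compact.

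Under a perfect map $f$, preimages of compact sets are compact, cf.\ \cite{E1}, 3.7.2. Therefore,
\begin{equation}\label{perf}
\text{if $(f(x_k))$ converges, $(x_k)$ has a cluster point in the domain of $f$.}
\end{equation}

\subsection{The Poincar\'e--Miranda theorem.}
A \emph{box} is a product $C=\prod_{j=1}^n[a_j,b_j]\subset\bbR^n$, where $a_j=b_j$ is allowed. Its faces are the boxes $C_j^-=\{x\in C:x_j=a_j\}$ and $C_j^+=\{x\in C:x_j=b_j\}$. The Poincar\'e--Miranda theorem, a form of Brouwer's fixed point theorem, says that maps $u_1,\dots,u_n:C\to\bbR$ with $u_j\le0$ on $C_j^-$ and $u_j\ge0$ on $C_j^+$ have a common zero, cf.\ \cite{K}. (If $a_j=b_j$, then $u_j=0$ and the $j$th coordinate can be ignored.)

\section{Proof of Theorem 1.1}

Let $K=Z\setminus\RN$ be as in 2.2, so that $f:K\to L$ is perfect. For a box $C\subset\bbR^n$, let $[C]$ be the closure in $Z$ of the cylinder $C\times\bbR\times\bbR\times\cdots$. By a \emph{cut} of $C$ we mean the set of common zeros of maps $u_1,\dots,u_n:Z\to\bbR$ such that $u_j\le0$ on $[C_j^-]$ and $u_j\ge0$ on $[C_j^+]$. Any $u_j$ may be identically zero; in particular, $Z$ is a cut of $C$. Appending zero functions, and then applying 2.3 on $C\times D\times\{0\}^{\bbN}$, we see that for any box $D$,
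\begin{equation}\label{cut}
\text{every cut of $C$ is a cut of $C\times D$ and meets $[C\times D]$.}
\end{equation}

\begin{prop}
For every $\alpha<\omega_1$ and every box $C$ there is a compact set $X\subset K\cap[C]$ such that $\Ind f(X\cap F)\ge\alpha$ for all cuts $F$ of $C$.
\end{prop}

\begin{proof}
We use induction on $\alpha$, for all boxes at once. Given $C\subset\bbR^n$, put, for $k=1,2,\dots$,
\[
A_k=[\,C\times\{0\}\times\{0\}^k\,],\qquad B_k=[\,C\times\{k\}\times\{0\}^k\,],
\]
and let $B=\bigcap_m\overline{\bigcup_{k\ge m}B_k}$. The sets $A_k$ decrease, $B$ is a compact subset of $[C]$, and
\begin{equation}\label{AB}
\textstyle\bigcap_k A_k\subset\RN,\qquad B\subset K.
\end{equation}
The first inclusion holds because every closed neighbourhood in $Z$ of the compact set $C\times\{0\}^{\bbN}$ contains $A_k$ for large $k$. For the second, notice that each point of $\RN$ has an open neighbourhood $U$ in $Z$ such that the $(n+1)$st coordinate is bounded on $U\cap\RN$, and then $U$ misses $B_k$ for large $k$.

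\smallskip
\emph{Case 1: $\alpha=0$.} Take $X=B$. A cut $F$ of $C$ meets every $B_k$, by \eqref{cut}. Being compact, it meets $B$, so $f(X\cap F)\ne\emptyset$.

\smallskip
\emph{Case 2: $\alpha$ is a limit ordinal.} Choose $\alpha_1<\alpha_2<\cdots$ with supremum $\alpha$, and let $X_k\subset K\cap B_k$ be given by the inductive hypothesis for $\alpha_k$ and the box $C\times\{k\}\times\{0\}^k$. Every neighbourhood of $B$ contains almost all $X_k$, so $X=B\cup\bigcup_kX_k$ is a compact subset of $K\cap[C]$. If $F$ is a cut of $C$, then \eqref{cut} gives $\Ind f(X\cap F)\ge\Ind f(X_k\cap F)\ge\alpha_k$ for every $k$.

\smallskip
\emph{Case 3: $\alpha=\beta+1$.} For all large $k$,
\begin{equation}\label{sep}
A_k\cap B_k=\emptyset\quad\text{and}\quad f(A_k\cap K)\cap f(B_k\cap K)=\emptyset .
\end{equation}
The first equality follows from \eqref{AB} by compactness. If the second failed for infinitely many $k$, we could pick, for these $k$, points $x_k\in A_k\cap K$ and $y_k\in B_k\cap K$ with $f(x_k)=f(y_k)$. By \eqref{AB}, along a subsequence we would have $x_k\to x\in\RN$ and $y_k\to y\in K$. But then $f(x_k)\to f(y)$, contrary to \eqref{perf}.

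Fix $k$ satisfying \eqref{sep}, and let $X$ be given by the inductive hypothesis for $\beta$ and the box
\[
D=C\times[0,k]\times\{0\}^k .
\]
Notice that $[D]\subset[C]$, $[D_{n+1}^-]=A_k$ and $[D_{n+1}^+]=B_k$.

Let $F$ be a cut of $C$ and $Y=f(X\cap F)$. By \eqref{sep}, the compact sets $f(X\cap F\cap A_k)$ and $f(X\cap F\cap B_k)$ are disjoint. Consider any partition $P=v^{-1}(0)$ in $Y$ between them, where $v:Y\to\bbR$ is $-1$ on the first set and $1$ on the second. Tietze's theorem provides a map $u:Z\to\bbR$ equal to $v\circ f$ on $X\cap F$, to $-1$ on $A_k$ and to $1$ on $B_k$. Appending $u$ and $k$ zero functions to the maps defining $F$, we see that $F'=F\cap u^{-1}(0)$ is a cut of $D$. Since $P=f(X\cap F')$, the choice of $X$ gives $\Ind P\ge\beta$. The partition $P$ being arbitrary, $\Ind Y\ge\beta+1$.
\end{proof}

Now, given $\gamma<\omega_1$, apply Proposition 3.1 with $\alpha=\omega\cdot\gamma+1$, any box $C$, and $F=Z$. We obtain a compact set $f(X)\subset L$ with $\Ind f(X)>\omega\cdot\gamma$. By \eqref{lev}, $\ind f(X)$ is either greater than $\gamma$ or not defined, and Theorem 1.1 follows.

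\section{Proof of Theorem 1.2}

We take $Z=[-\infty,\infty]^{\bbN}$, $K=Z\setminus\RN$, and keep track of the part of $K$ which the induction visits. Products below are formed by concatenating sequences, so that $[C]=C\times Z$. Let $e=(\infty,0,0,\dots)$ and $J_k=[0,k]\times\{0\}^k$. For each limit ordinal $\alpha<\omega_1$ fix $\alpha_k$ as in Case 2, and for $\alpha=\beta+1$ let $\alpha_k=\beta$ for all $k$. Define
\[
N_0=[0,\infty]\times\{0\}^{\bbN},\qquad N_\alpha=N_0\cup\bigcup_k\,(J_k\times N_{\alpha_k}),\qquad M_\alpha=N_\alpha\cap K .
\]
Every neighbourhood of $N_0$ contains almost all sets $J_k\times Z$. Hence, by induction, $N_\alpha$ is compact and is a countable union of finite-dimensional cubes. Moreover,
\begin{equation}\label{M}
M_0=\{e\},\qquad M_\alpha=\{e\}\cup\bigcup_k\,(J_k\times M_{\alpha_k}),
\end{equation}
so $M_\alpha$ is also a countable union of cubes, of dimension at most $\alpha$ if $\alpha$ is finite.

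\begin{prop}
For every $\alpha<\omega_1$, every box $C$ and every perfect map $f$ defined on $C\times M_\alpha$, there is a compact set $X\subset C\times M_\alpha$ such that $\Ind f(X\cap F)\ge\alpha$ for all cuts $F$ of $C$.
\end{prop}

\begin{proof}
Repeat the proof of Proposition 3.1 with $C\times M_\alpha$ in place of $K$. Two points need checking. First, this domain misses $\RN$ and contains $B=C\times\{e\}$, so \eqref{AB} and \eqref{sep} remain valid. Second, the inductive hypothesis is invoked only for the ordinals $\alpha_k$, with the boxes $D=C\times\{k\}\times\{0\}^k$ or $D=C\times J_k$. For these, $D\times M_{\alpha_k}=K\cap(D\times N_{\alpha_k})$ lies in $[D]$ and is a closed subset of $C\times M_\alpha$, by \eqref{M}. So the restriction of $f$ to this set is perfect, and the hypothesis applies to it.
\end{proof}

Taking a one-point box $C$ and $F=Z$, we conclude that
\begin{equation}\label{image}
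\text{each perfect image of $M_\alpha$ contains a compact set with $\Ind\ge\alpha$.}
\end{equation}

Let $\alpha$ be as in Theorem 1.2. Put $\delta=\alpha$ if $\alpha$ is finite, and $\delta=\omega\cdot\alpha$ otherwise. A compact set with $\Ind\ge\delta$ has $\ind\ge\alpha$: in the first case because finite values of ind and Ind coincide, and in the second by \eqref{lev}. In view of \eqref{image}, it remains to embed $M_\delta$ as a closed set in a suitable space $T$ on which all non-constant closed maps are perfect.

Let $N\subset\RN$ be a topological copy of $N_\delta$, and let $M\subset N$ correspond to $M_\delta$. Choose a countable dense set $Q$ in $U=\RN\setminus N$, let $G$ be the union of all segments contained in $U$ with both ends in $Q$, and put
\[
T=M\cup G .
\]
Then $T$ is $\sigma$-compact and $M=T\cap N$ is closed in $T$. By the countable sum theorem (\cite{E2}, 1.5.3), $\ind G=1$, and $\ind T\le\alpha$ if $\alpha$ is finite; equality then follows from \eqref{image}. For any $\alpha$, the set $G$ lies in a one-dimensional $G_\delta$-set $G^\star\subset\RN$ (\cite{E2}, 1.5.11). The space $N\cup G^\star$ is completely metrizable and is a countable union of finite-dimensional sets. Such spaces and their subspaces have transfinite dimension ind, cf.\ \cite{E2}, Ch.~7, so $\ind T$ is defined.

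Finally, let $H\ne T$ be a fiber of a closed map on $T$, and let $P$ be its boundary in $T$, which is compact. By \eqref{conn}, the open set $U\setminus P$ is connected and dense in $\RN$. As $\RN$ is locally convex, any two points of $Q\setminus P$ are joined in $U\setminus P$ by a polygonal line with vertices in $Q$. These lines lie in $T\setminus P$ and $Q\setminus P$ is dense, so $T\setminus P$ is connected. But $T\setminus P$ is the union of the disjoint open sets $H\setminus P$ and $T\setminus H\neq\emptyset$. Hence $H=P$ is compact, and Theorem 1.2 is proved.

\section{Comments}

\subsection{Perfect maps on finite unions of locally compact sets.}
Let $\mathscr D_n$ consist of the spaces which become empty after $n$ successive removals of the largest open locally compact subset. Let $d(n)$ be the least $d$ such that each space in $\mathscr D_n$ has a perfect image of dimension at most $d$. In \cite{PP}, 5.5, it is shown that $d(n)\le2n-1$, and it is asked whether the sequence $d(n)$ is bounded. It is not: $d(n+1)\ge n$.

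By \eqref{image}, it suffices to check that $M_n\in\mathscr D_{n+1}$. Put $M_{-1}=\emptyset$. The sets $M_j$, $j<\omega$, are closed in $K$ and, by \eqref{M}, they increase. The differences $M_j\setminus M_{j-1}$ are locally compact, by induction on $j$. Indeed, $M_0$ is a point, and for $j\ge0$ the sets $(J_k\times M_j)\setminus M_j$, $k=1,2,\dots$, form a closed cover of $M_{j+1}\setminus M_j$. This cover is locally finite, since the sets $J_k\times M_j$ accumulate in $K$ only at $e\in M_j$, and its $k$th member is an open subset of $J_k\times(M_j\setminus M_{j-1})$.

Consequently, one removal turns a closed subset of $M_j$ into a closed subset of $M_{j-1}$, and $n+1$ removals exhaust $M_n$.

\begin{thebibliography}{PP2}

\bibitem[A]{A} R.~D. Anderson, \emph{Hilbert space is homeomorphic to the countable infinite product of lines}, Bull. Amer. Math. Soc. 72 (1966), 515--519.

\bibitem[B]{B} P. Borst, \emph{Classification of weakly infinite-dimensional spaces, Part I: A transfinite extension of the covering dimension}, Fund. Math. 130 (1988), 1--25.

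\bibitem[E1]{E1} R. Engelking, \emph{General Topology}, Heldermann, Berlin, 1989.

\bibitem[E2]{E2} R. Engelking, \emph{Theory of Dimensions, Finite and Infinite}, Heldermann, Lemgo, 1995.

\bibitem[H]{H} D.~W. Henderson, \emph{A lower bound for transfinite dimension}, Fund. Math. 63 (1968), 167--173.

\bibitem[K]{K} W. Kulpa, \emph{The Poincar\'e--Miranda theorem}, Amer. Math. Monthly 104 (1997), 545--550.

\bibitem[L]{L} B.~T. Levshenko, \emph{Spaces of transfinite dimension} (Russian), Mat. Sb. (N.S.) 67(109) (1965), 255--266.

\bibitem[PP]{PP} E. Pol and R. Pol, \emph{On closed mappings of $\sigma$-compact spaces and dimension}, Proc. Amer. Math. Soc. 147 (2019), 5009--5017. References in the text are to the preprint version, arXiv:1706.04398.

\bibitem[PP2]{PP2} E. Pol and R. Pol, \emph{Isometric embeddings and continuous maps onto the irrationals}, arXiv:1706.04396.

\end{thebibliography}

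\end{document}
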